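\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bZ}{\mathbf{Z}}
\begin{document}

\textbf{\Large Continuous extensions and null boundaries\\ of inflationary universes}

\vspace{4mm}
\parbox{11cm}{\small The expanding Robertson-Walker cosmologies without particle horizons that can be continued to the past with a continuous Lorentzian metric are completely determined, for every spatial curvature, every spatial topology, and every spacetime dimension greater than two. Only asymptotically Milne and asymptotically de Sitter models occur. In particular, flat power law inflation has no continuous extension through the big bang. The classification is derived from a theorem on null boundaries that assumes no symmetry and no field equations. If the metric is regular along such a boundary, however singular it may be in the transverse direction, a continuous extension through a boundary point forces the metric of the cross sections to have a nondegenerate limit there. Convergence near the point is sufficient. Inextendibility is also proved for two classes of inhomogeneous big bangs, one open and one closed.}
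\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The spacelike geodesics that make up a comoving observer's Fermi chart reach the big bang after a finite proper distance, in a broad class of Robertson-Walker cosmologies \cite{randles,klein}. It is then natural to ask whether spacetime continues beyond the edge of the chart. For the Milne universe it does, since the edge is a light cone in Minkowski space. Klein and Reschke \cite{KR} continued the Fermi metric coefficients of a class of inflationary models past the big bang, but in four dimensions the resulting tensor is degenerate there. Divergence of curvature does not decide whether some other construction could give a nondegenerate continuous metric. Sbierski's work on the Schwarzschild spacetime \cite{S15,S18} made such questions accessible.

A universe with scale factor $a(t)$ that is inflationary at the big bang has no particle horizon. That is, the conformal time
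\begin{equation}\label{eta}
\eta(t)=-\int_t^{t_1}\frac{ds}{a(s)}
\end{equation}
tends to $-\infty$ at the beginning of the universe. For spatial curvature $k=0$ or $k=-1$, the metric is then $\Omega^2$ times the de Sitter or the Milne metric, respectively, where
\begin{equation}\label{Omega}
\Omega=\begin{cases} a\,|\eta| &\text{if } k=0,\\ a\,e^{-\eta} &\text{if } k=-1.\end{cases}
\end{equation}

The following was known for simply connected space. A finite positive limit of $\Omega$ gives a continuous extension, as found by Galloway and Ling \cite{GL} for Milne-like models and by Geshnizjani, Ling and Quintin \cite{GLQ} for flat ones. Sbierski \cite{S23} excluded extensions when $k=1$, and when $k=-1$ and $\Omega\to\infty$. Ling \cite{Ling} excluded them for past eternal flat models with $\Omega\to\infty$. The regime of bounded nonconvergent $\Omega$ is left open in \cite{S23}. These results also do not reach the case $\Omega\to0$, which contains every flat model that is inflationary at a big bang at finite time. In that case inextendibility has been shown only among extensions with additional symmetry \cite{GL,Graf} or additional causality properties \cite{Le}.

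We settle all of these cases for nondecreasing scale factors, and we allow any spatial topology (Theorem \ref{main}). A continuous extension to the past exists if and only if $\Omega$ has a finite positive limit and space is of one of two kinds: flat with trivial or infinite cyclic fundamental group, or hyperbolic with a limit set that is not the whole sphere at infinity. It follows that the degeneracy found in \cite{KR} cannot be removed.

The classification rests on a result with no symmetry assumption. Near a null boundary $u=0$, write the metric in double null form,
\begin{equation}\label{dn}
g=-2e^{w}du\,dv+\gamma_{AB}\,(d\theta^A-b^Adu)(d\theta^B-b^Bdu).
\end{equation}
We assume bounds on first derivatives in $v$ and $\theta$, and an integrability condition which makes the boundary a hypersurface. No derivative in $u$ is restricted. Theorem \ref{criterion} shows that an arbitrary continuous extension through the boundary point $(v,\theta)$ forces
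\begin{equation}\label{limit}
\lim_{u\to0}\gamma(u,v,\theta)\ \text{ to exist and be positive definite.}
\end{equation}
Conversely, \eqref{limit} on a neighborhood yields an extension, in the manner familiar from weak null singularities \cite{Luk}. Necessity is the new assertion, and it concerns extensions whose coordinates have no assumed relation to $(u,v,\theta)$. Such extensions can be quite different from the evident one \cite{CS}, and null boundaries are the case left open by the method of \cite{CK}. Tipler \cite{Tipler} expected that a singularity which crushes extended bodies admits no continuous extension, and Ori \cite{Ori} showed that this can fail for Tipler's notion of strength. Condition \eqref{limit} gives a correct statement of this type for null boundaries.

We use Sbierski's boundary charts and his homotopy argument for confining curves to a chart. He also introduced the ideas of displacing timelike curves by isometries and of comparing lengths near the boundary \cite{S15,S18,S23}; see \cite{MSS} for an adaptation to Vaidya spacetimes. Here a differential equation takes the place of the isometries, and it shows that every extension is continuous up to the null boundary. Lengths are then compared within null hypersurfaces, where they can be bounded from both sides.

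Section 2 fixes notation and recalls boundary charts. Section 3 defines the null boundaries to be considered, and Section 4 proves continuity at the boundary. Section 5 contains the criterion \eqref{limit}, and Section 6 the classification. Section 7 treats inhomogeneous cosmologies, and Section 8 collects conclusions.

\section{Notation}

A spacetime $(M,g)$ is a connected, time oriented, smooth Lorentzian manifold of dimension $n+1$, where $n\ge2$ throughout. An \emph{extension} is a smooth isometric embedding of $M$ onto a proper open subset of a connected Hausdorff manifold $\widetilde M$ with a continuous Lorentzian metric $\tilde g$. We identify $M$ with its image. Causal curves are piecewise smooth.

An \emph{entering curve} is a timelike curve $\Gamma:[0,1]\to\widetilde M$ such that $\Gamma(0)\notin M$ and $\Gamma|_{(0,1]}$ is a future directed curve in $M$. We call $M$ \emph{past extendible} if some extension has an entering curve. The next lemma is the time reverse of \cite[Proposition 2.2]{S18}; part (a) is how the chart is chosen in its proof.

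\begin{lemma}[\cite{S18}]\label{chart}
Let $M$ be globally hyperbolic, let $\Gamma$ be an entering curve, and let $0<\delta\le1/2$. There are a chart $x=(x^0,\bx)$ of $\widetilde M$ onto a box $B$ centered at $\Gamma(0)=0$, and a Lipschitz function $f(\bx)$ with graph in $B$, such that:
\begin{enumerate}
\item[(a)] $f(0)=0$, and near the origin $\Gamma$ is the nonnegative $x^0$-axis.
\item[(b)] Every vector $Z=(Z^0,\bZ)$ in $B$ satisfies
\begin{equation}\label{close}
\big|\tilde g(Z,Z)+(Z^0)^2-|\bZ|^2\big|\le\delta\big((Z^0)^2+|\bZ|^2\big).
\end{equation}
\item[(c)] The set $B_+=\{x^0>f(\bx)\}$ lies in $M$, and the graph of $f$ lies in $\partial M$. A future directed timelike curve in $B$ that starts in $B_+$ remains in $B_+$.
\end{enumerate}
\end{lemma}

We call $B$ a \emph{boundary chart}. By \eqref{close}, future directed causal vectors satisfy $|\bZ|\le2Z^0$, and nonzero vectors with $|\bZ|\le Z^0/2$ are timelike. The \emph{vertical line} above a point $q$ of the graph is the entering curve $q+r\partial_0$, $r\ge0$.

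Put $\|x\|=\max(|x^0|,|\bx|)$ and $K(r)=\{\|x\|\le r\}$, and fix $r_0>0$ with $K(20r_0)\subset B$. Every point of $B_+\cap K(r_0/5)$ is joined to $s_0=(r_0,0)$ by a straight timelike segment in $B_+$. The following is a form of \cite[Lemma 2.12]{S22}.

\begin{lemma}\label{confine}
Let $\sigma_\lambda$, $0\le\lambda\le1$, be a continuous family of future directed causal curves in $M$ with endpoints in $K(4r_0)$. If $\sigma_0$ lies in $B_+$, then so does every $\sigma_\lambda$.
\end{lemma}

\begin{proof}
The set of $\lambda$ with $\sigma_\lambda\subset B_+$ is open. For such $\lambda$, the inequality $|\bZ|\le2Z^0$ keeps $\sigma_\lambda$ in the compact set $K(20r_0)$. A limit of these curves therefore lies in $B$, on or above the graph. Since it lies in $M$, it misses the graph. So the set is also closed.
\end{proof}

\section{Tame null boundaries}

Let $Q\subset\R^n$ be open, with points $z=(v,\theta)\in\R\times\R^{n-1}$. The symbol $D$ stands for any one of the derivatives $\partial_v,\partial_{\theta^1},\dots,\partial_{\theta^{n-1}}$. Inequalities between symmetric matrices are meant as quadratic forms.

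\begin{definition}\label{tame}
A \emph{null boundary patch} of $M$ is a chart onto $(0,u_1)\times Q$ such that $g$ has the form \eqref{dn}, $\partial_v$ is future directed, and no sequence with $u\to0$ and $z$ convergent in $Q$ has a limit in $M$. Put $G=e^{-w}\gamma$. The patch is \emph{tame} if there are a constant $C_0$ and a smooth, positive, integrable function $m$ on $(0,u_1)$ with
\begin{equation}\label{tamecond}
|G^{-1}|+|b|+|Db|\le m(u),\qquad -C_0G\le DG\le C_0G.
\end{equation}
\end{definition}

Points of $\{0\}\times Q$ are called \emph{ideal points}, and are identified with points of $Q$. We say that $M$ \emph{extends through} $z_0\in Q$ if some extension has an entering curve whose coordinates tend to $(0,z_0)$ at its initial point.

The level sets $N_u$ of $u$ are null hypersurfaces, whose generators are the lines of constant $\theta$. For $Z$ tangent to $N_u$ we have $g(Z,Z)=\gamma_{AB}Z^AZ^B$. We call $\gamma$ the \emph{screen metric}.

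\begin{example}\label{conformal}
The quantities $G$ and $b$ depend only on the conformal class of $g$. Suppose that $M$ is the future side of a smooth null hypersurface of a smooth metric $\hat g$, and that $g=\Omega^2\hat g$ with $\Omega$ any smooth positive function on $M$. Local double null coordinates for $\hat g$, with the hypersurface at $u=0$, give tame patches.
\end{example}

Replacing $u$ by $\int_0^um$ leaves $\gamma$ unchanged and makes $m=1$. In Sections 3--5 we assume that this has been done, so that $G\ge I$, $|b|\le1$ and $|Db|\le1$. Future directed causal vectors satisfy $du\ge0$, $dv\ge0$ and
\begin{equation*}
G(d\theta-b\,du,\,d\theta-b\,du)\le2\,du\,dv,
\end{equation*}
with strict inequalities for timelike vectors. By the Cauchy-Schwarz inequality, a future directed causal curve in the patch obeys
\begin{equation}\label{theta}
|\Delta\theta|\le\Delta u+\sqrt{2\,\Delta u\,\Delta v}\le2(\Delta u+\Delta v).
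\end{equation}

Fix $z_0=(v_0,\theta_0)\in Q$. Choose $\kappa>0$ so that the patch contains the set $\{0<u\le2\kappa,\ |z-z_0|\le4\kappa\}$, and let
\begin{equation}\label{Mprime}
M'=\big\{u>0,\ \ |v-v_0|<\kappa,\ \ 3|u+v-v_0|+|\theta-\theta_0|<\kappa\big\}.
\end{equation}
The functions $u$, $v$ and $3(u+v)\pm|\theta-\theta_0|$ are nondecreasing along future directed causal curves in the patch. Hence such a curve with endpoints in $M'$ stays in a compact subset of $M'$ that depends only on the endpoints. As $u+v$ is a time function, $M'$ is globally hyperbolic.

\begin{lemma}\label{slide}
There are constants $\varepsilon_*,C>0$ with the following property. Let $\sigma$ be a smooth timelike curve in $M'$, parametrized by $u\in[u_a,u_b]$. For $\zeta\in\R^n$ with $|\zeta|\le\varepsilon_*$, there is a timelike curve $\sigma_\zeta$ in the patch, parametrized by $u\in[u_a,u_b]$, such that in coordinates
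\begin{equation*}
\sigma_\zeta(u_a)=\sigma(u_a)+(0,\zeta),\qquad |\sigma_\zeta-\sigma|\le C|\zeta|.
\end{equation*}
The curve $\sigma_\zeta$ depends continuously on $\zeta$.
\end{lemma}

\begin{proof}
Write $\sigma=(u,v(u),\theta(u))$, and set
\begin{equation*}
\xi=\theta'-b(\sigma),\qquad \mu=v'-\tfrac12G(\sigma)(\xi,\xi)>0.
\end{equation*}
Keeping the functions $\xi(u)$ and $\mu(u)$ fixed, define $\sigma_\zeta=(u,v_\zeta,\theta_\zeta)$ by
\begin{equation*}
\theta_\zeta'=b(\sigma_\zeta)+\xi,\qquad v_\zeta'=\tfrac12G(\sigma_\zeta)(\xi,\xi)+\mu,
\end{equation*}
with the displaced initial value. This curve is timelike because $\mu>0$. While $|\sigma_\zeta-\sigma|\le\kappa$, conditions \eqref{tamecond} give
\begin{equation*}
|(\sigma_\zeta-\sigma)'|\le C_1\big(1+G(\sigma)(\xi,\xi)\big)\,|\sigma_\zeta-\sigma|,
\end{equation*}
with $C_1$ independent of $\sigma$. The integral of $1+G(\sigma)(\xi,\xi)$ is at most $\Delta u+2\Delta v\le6\kappa$. Gronwall's inequality gives the result with $C=e^{6\kappa C_1}$ and $\varepsilon_*=\kappa/(2C)$.
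\end{proof}

\section{Continuity at the Boundary}

Suppose that $M$ extends through the ideal point $z_0$ of a tame patch, with entering curve $\Gamma$. Then $\widetilde M$ is also an extension of $M'$, and an initial segment of $\Gamma$ is an entering curve for $M'$. Let $B$ be a boundary chart for $M'$ and $\Gamma$. Thus $B_+\subset M'$, and the graph of $f$ is disjoint from $M'$. We write $X(u,z)$ for the $x$-coordinates of a point $(u,z)\in B_+$.

\begin{lemma}\label{equi}
For each $r\in(0,r_0)$ there is an $\varepsilon>0$, independent of $u$, with the following property. If $|z-z'|\le\varepsilon$ and the coordinate segment from $(u,z)$ to $(u,z')$ lies in $B_+\cap K(r_0)$, then
\begin{equation*}
\|X(u,z)-X(u,z')\|\le9r.
\end{equation*}
\end{lemma}

\begin{proof}
The set $S=\{x\in K(2r_0):x^0\ge f(\bx)+r\}$ is a compact subset of $B_+$. So we can choose $\varepsilon\le\varepsilon_*$ such that any point of the patch within $(u,v,\theta)$-distance $C\varepsilon$ of a point $s\in S$ lies in $B_+$, and is within $r$ of $s$ in the norm $\|\cdot\|$.

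Put $p=X(u,z)$ and $p'=X(u,z')$. Let $\sigma$ be the vertical segment from $p$ to $s=p+r\partial_0\in S$, and apply Lemma \ref{slide} with $\zeta=\lambda(z'-z)$, $0\le\lambda\le1$. The resulting curves begin in $B_+\cap K(r_0)$ and end in $B_+$ within $r$ of $s$. Their endpoints are in $M'$, so they lie in $M'$, and by Lemma \ref{confine} they lie in $B_+$.

The last of these curves runs from $p'$ to a point $s'$ with $\|s'-s\|\le r$. Therefore $x^0(p')\le x^0(s')\le x^0(p)+2r$. Interchanging $p$ and $p'$ shows that $|x^0(p')-x^0(p)|\le2r$. Hence $x^0$ increases by at most $4r$ from $p'$ to $s'$, so that $|\bx(p')-\bx(s')|\le8r$. Finally, $|\bx(s')-\bx(p)|\le r$.
\end{proof}

\begin{theorem}\label{continuity}
There are $u_0>0$ and a ball $Q_0$ about $z_0$ such that $(0,u_0)\times Q_0\subset B_+$ and $X$ extends continuously to $[0,u_0)\times Q_0$, with $X(0,z_0)=0$. For $z=(v,\theta)\in Q_0$, the point $X(0,z)$ is on the graph of $f$ and is not in $M$. The vertical line above it tends to an ideal point $(v_*,\theta)$ with $v_*\ge v$.
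\end{theorem}

\begin{proof}
Take $\varepsilon$ from Lemma \ref{equi} with $r=r_0/20$, and take $Q_0$ of diameter less than $\varepsilon$. If $Q_0$ and $u_0$ are small, then $(0,u_0)\times Q_0\subset M'$, and for each $u<u_0$ the curve $\Gamma$ meets $\{u\}\times Q_0$ at a point of $K(r_0/2)$. Consider a coordinate segment in $\{u\}\times Q_0$ starting at that point. It cannot meet the graph, since it lies in $M'$. It cannot reach $\|x\|=r_0$, since up to the first such point its displacement would be at most $9r_0/20$. Thus $(0,u_0)\times Q_0\subset B_+\cap K(r_0)$. By Lemma \ref{equi}, the maps $X(u,\cdot)$ are uniformly equicontinuous on $Q_0$.

Given $z=(v,\theta)\in Q_0$, solve $d\theta/du=b$ at constant $v$, with initial value $\theta$ at $u=0$. This gives a null curve tending to $(0,z)$. Along it $x^0$ is monotone and bounded, and $|d\bx|\le2\,dx^0$, so $X$ has a limit. Together with equicontinuity, this gives the continuous extension. Following $\Gamma$ shows that $X(0,z_0)=0$. The point $q=X(0,z)$ is not in $M$ by Definition \ref{tame}. It is in the closure of $B_+$, so it is on the graph.

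Let $q_r=q+r\partial_0\in M'$. By monotonicity and \eqref{theta}, the coordinates of $q_r$ have a limit $(u_*,v_*,\theta_*)$ as $r\to0$. Since $q\notin M$, we have $u_*=0$. For fixed $r$ and small $u$, the straight segment from $X(u,z)$ to $q_r$ is timelike, and so lies in $M'$. Therefore
\begin{equation*}
v\le v(q_r),\qquad |\theta-\theta(q_r)|\le u(q_r)+\sqrt{4\kappa\,u(q_r)}.
\end{equation*}
Letting $r\to0$ gives $v\le v_*$ and $\theta=\theta_*$.
\end{proof}

For $0\le u<u_0$, write $X(u,z)=(T_u(z),P_u(z))\in\R\times\R^n$. Generators of $N_u$ are causal curves, so for $v\le v'$,
\begin{equation}\label{gen}
|P_u(v',\theta)-P_u(v,\theta)|\le2\big(T_u(v',\theta)-T_u(v,\theta)\big).
\end{equation}
By continuity this holds also at $u=0$.

\begin{corollary}\label{separate}
On $Q_0$ the following hold.
\begin{enumerate}
\item[(a)] If $P_0(v,\theta)=P_0(v',\theta')$, then $X(0,v,\theta)=X(0,v',\theta')$ and $\theta=\theta'$.
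\item[(b)] $T_0(v,\theta_0)>0$ for $v>v_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), both points are on the graph, so they coincide, and the vertical line above them determines $\theta$. For (b), suppose that $T_0(v,\theta_0)\le0$. Then $X(0,v,\theta_0)=0$ by \eqref{gen}. The vertical line above the origin is $\Gamma$, which tends to $z_0$. Theorem \ref{continuity} then gives $v_0\ge v$, a contradiction.
\end{proof}

\section{Convergence of the Screen Metric}

The next theorem places no restriction on the conformal factor of $g$.

\begin{theorem}\label{squeeze}
Suppose that $M$ extends through the ideal point $z_0$ of a tame patch. For each $\varepsilon>0$ and each neighborhood $Q_1\subset Q$ of $z_0$, there are $\bar u,C>0$ with the following property. If $0<u,u'<\bar u$, and $A,A'$ are constant symmetric matrices with
\begin{equation*}
0\le A\le\gamma(u,z)\quad\text{and}\quad\gamma(u',z)\le A'\qquad\text{for all }z\in Q_1,
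\end{equation*}
then
\begin{equation}\label{sq}
A\le(1+\varepsilon)A',\qquad A\le CI,\qquad A'\ge C^{-1}I.
\end{equation}
\end{theorem}

\begin{proof}
Use the notation of Section 4, with $\delta$ so small that $(1+\delta)/(1-\delta)<1+\varepsilon$. For $Z$ tangent to $N_u$ we have $\tilde g(Z,Z)=\gamma(Z,Z)$. So \eqref{close} gives
\begin{align}
\gamma(Z,Z)&\le(1+\delta)|\bZ|^2, \label{up}\\
\gamma(Z,Z)&\ge(1-\delta)|\bZ|^2\quad\text{if }Z^0=0. \label{down}
\end{align}

We first cut each $N_u$ by a fixed level set of $x^0$. By Corollary \ref{separate}(b), there are $c>0$ and a compact cylinder $\mathcal R=[v_0,v_1]\times\mathcal D\subset Q_0\cap Q_1$, where $\mathcal D$ is a closed ball about $\theta_0$, such that
\begin{equation}\label{ends}
T_u(v_0,\theta)<c<T_u(v_1,\theta)\qquad(\theta\in\mathcal D)
\end{equation}
for $u=0$, and hence for all small $u$. Define
\begin{equation*}
Y_u(\theta)=P_u(v,\theta),\qquad\text{where }v\in(v_0,v_1)\text{ and }T_u(v,\theta)=c.
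\end{equation*}
For $u>0$ we have $\partial_vT_u>0$, so $v$ is unique and is a smooth function of $\theta$. For $u=0$ it may not be unique, but $Y_0$ is well defined by \eqref{gen}. If $(u_j,\theta_j)\to(0,\theta)$ with $u_j\geq0$, any accumulation point $v$ of the corresponding values $v_j$ satisfies $T_0(v,\theta)=c$. Thus $Y_0$ is continuous, and $Y_u\to Y_0$ uniformly on $\mathcal D$. By Corollary \ref{separate}(a), $Y_0$ is injective.

Next we show that $P_u$ can be inverted on a fixed ball. For $u>0$, $P_u$ is a local diffeomorphism, because the timelike vector $\partial_0$ is not tangent to $N_u$. It is injective, because $u$ increases strictly along vertical lines. By Corollary \ref{separate}(a) and \eqref{ends}, the point $Y_0(\theta_0)$ is not in the compact set $P_0(\partial\mathcal R)$. So there is an open ball $\mathcal B$ about $Y_0(\theta_0)$ which, for all small $u$, contains $Y_u(\theta_0)$ and misses $P_u(\partial\mathcal R)$. For such $u>0$, the set $P_u(\operatorname{int}\mathcal R)\cap\mathcal B$ is nonempty, open, and relatively closed in $\mathcal B$. Hence $P_u$ has a smooth inverse from $\mathcal B$ into $\mathcal R$.

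Fix $\alpha>0$ so small that $Y_u(\theta_0+\xi)\in\mathcal B$ for $|\xi|\le\alpha$ and all small $u$. On the sphere $|\xi|=\alpha$, put
\begin{equation*}
\ell_u(\xi)=|Y_u(\theta_0+\xi)-Y_u(\theta_0)|.
\end{equation*}
Then $\ell_u\to\ell_0$ uniformly, and $\ell_0$ is continuous and positive.

The inverse of $P_u$ carries the straight segment from $Y_u(\theta_0)$ to $Y_u(\theta_0+\xi)$ to a path in $\{u\}\times\mathcal R$ along which $\theta$ changes by $\xi$. Its $\gamma$-length is at least $A(\xi,\xi)^{1/2}$, so \eqref{up} gives
\begin{equation}\label{A}
A(\xi,\xi)\le(1+\delta)\,\ell_u(\xi)^2.
\end{equation}
In the other direction, the segment from $\theta_0$ to $\theta_0+\xi$ lifts to a path in $\{u'\}\times\mathcal R$ on which $x^0=c$. Its $\gamma$-length is at most $A'(\xi,\xi)^{1/2}$, so \eqref{down} gives
\begin{equation}\label{Aprime}
A'(\xi,\xi)\ge(1-\delta)\,\ell_{u'}(\xi)^2.
\end{equation}
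For small $\bar u$, the inequalities \eqref{sq} follow from \eqref{A}, \eqref{Aprime} and the convergence of $\ell_u$.
\end{proof}

\begin{corollary}\label{collapse}
If $\gamma\to0$, or $\gamma^{-1}\to0$, as $u\to0$, uniformly near an ideal point of a tame patch, then $M$ does not extend through that point.
\end{corollary}

\begin{proof}
The first alternative contradicts $A'\ge C^{-1}I$, and the second contradicts $A\le CI$.
\end{proof}

\begin{theorem}\label{criterion}
Consider a tame patch in which also $-C_0\gamma\le D\gamma\le C_0\gamma$. Let $\mathcal C\subset Q$ be the set of points at which $\gamma$ has a positive definite limit as $u\to0$. Let $\mathcal E\subset Q$ be the set of points through which $M$ extends. Then
\begin{equation*}
\operatorname{int}\mathcal C\subset\mathcal E\subset\mathcal C.
\end{equation*}
If in addition the shape operators $\frac12\gamma^{-1}\partial_v\gamma$ of the hypersurfaces $N_u$ converge locally uniformly as $u\to0$, then $\mathcal E=\operatorname{int}\mathcal C$.
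\end{theorem}

\begin{proof}
Let $z_0\in\mathcal E$ and $\varepsilon>0$. On a small ball $Q_1$ about $z_0$ we have, for every $u$,
\begin{equation}\label{osc}
(1+\varepsilon)^{-1}\gamma(u,z_0)\le\gamma(u,z)\le(1+\varepsilon)\gamma(u,z_0).
\end{equation}
By Theorem \ref{squeeze}, $\gamma(u,z_0)$ is bounded above and below for small $u$, and
\begin{equation*}
\gamma(u,z_0)\le(1+\varepsilon)^3\gamma(u',z_0)
\end{equation*}
for all small $u,u'$. Since $\varepsilon$ is arbitrary, $z_0\in\mathcal C$.

Now let $z_0\in\operatorname{int}\mathcal C$. By equicontinuity, $\gamma$ converges uniformly near $z_0$ to a continuous positive definite limit. Since $G\ge I$, the function $e^w$ is bounded there. So is $Dw$, because $(n-1)w=\log\det\gamma-\log\det G$. Take a small ball $Q_2$ about $z_0$ and a much smaller $u_2>0$. For $(v,y)\in Q_2$ and $0<u\le u_2$, define $\Theta(u,v,y)$ and $U(u,v,y)$ by
\begin{equation*}
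\partial_u\Theta=b(u,v,\Theta),\qquad\Theta|_{u=u_2}=y,\qquad U=-\int_u^{u_2}e^{w(s,v,\Theta(s,v,y))}\,ds.
\end{equation*}
The bounds on $b$, $Db$, $e^w$ and $Dw$ show that $\Theta$, $U$ and their first derivatives in $(v,y)$ converge uniformly as $u\to0$. The limit of $\Theta_y$ is invertible, and $\Theta(0,v_0,y_0)=\theta_0$ for some $(v_0,y_0)\in Q_2$. Denote the limit of $U$ by $U_0(v,y)$.

Setting $\theta=\Theta(u,v,y)$ gives smooth coordinates $(U,v,y)$ on an open subset $\{U_0<U<0\}$ of $M$, in which
\begin{equation*}
g=-2(dU-U_v\,dv-U_y\,dy)\,dv+\gamma(\Theta_v\,dv+\Theta_y\,dy,\ \Theta_v\,dv+\Theta_y\,dy).
\end{equation*}
The coefficients extend continuously to $U=U_0$, where they still define a Lorentzian metric. Continue them to $U<U_0$ independently of $U$, and attach $(-\infty,0)\times Q_2$ to $M$ along $\{U_0<U<0\}$. The result is Hausdorff by the condition on sequences in Definition \ref{tame}. At $U=U_0$, the covector $d(U-U_0)$ is the limit of $e^w\,du$. It is nonzero and null, and is positive on future directed timelike vectors. Hence a short future directed timelike segment from $(U_0(v_0,y_0),v_0,y_0)$ is an entering curve, and it tends to $z_0$. Thus $z_0\in\mathcal E$.

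Finally, assume that the shape operators converge, and let $z_0\in\mathcal E$. By Theorem \ref{continuity}, for every $\theta$ near $\theta_0$ there is a point $(v_*,\theta)\in\mathcal E\subset\mathcal C$ with $|v_*-v_0|\le\kappa$. Regard $\partial_v\gamma=\gamma\,(\gamma^{-1}\partial_v\gamma)$ as a linear equation in $v$. Its coefficients converge as $u\to0$, and so does its initial value at $v_*$. Therefore $(v,\theta)\in\mathcal C$ whenever $|v-v_0|\le\kappa$, and $z_0\in\operatorname{int}\mathcal C$.
\end{proof}

\begin{remark}
Reversing the time orientation gives the same theorems for future null boundaries, such as those inside black holes, whenever the stated bounds hold.
\end{remark}

\section{Robertson-Walker Universes}

Let $(\Sigma,h)$ be a complete connected Riemannian manifold of dimension $n$ and constant curvature $k\in\{1,0,-1\}$. Let $M=(t_-,t_+)\times\Sigma$, where $t_-\ge-\infty$, with
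\begin{equation}\label{rw}
g=-dt^2+a^2(t)\,h
\end{equation}
and $a$ smooth and positive. We assume that there is no particle horizon, so that $\eta\to-\infty$ as $t\to t_-$. Let $\widehat M$ be the universal cover of $M$. The group $\Pi=\pi_1(\Sigma)$ acts on it freely and discretely by spatial isometries.

Let $\chi$ be the distance from a spatial origin in $\widehat M$, let $\mathring\gamma$ be the round metric on $S^{n-1}$, and put $v=\eta+\chi$. With $\Omega$ as in \eqref{Omega}, substitution gives
\begin{align}
k=0:&\quad u=\frac1{\chi-\eta},& g&=\frac{\Omega^2}{(1-uv)^2}\Big[-4\,du\,dv+(1+uv)^2\mathring\gamma\Big],\label{flat}\\
k=-1:&\quad u=e^{\eta-\chi},& g&=\Omega^2\Big[-e^v\,du\,dv+\tfrac14(e^v-u)^2\mathring\gamma\Big].\label{hyp}
\end{align}
By Example \ref{conformal}, each point $(v,\omega)\in\R\times S^{n-1}$ is an ideal point of a tame patch of $\widehat M$.

\begin{lemma}\label{Omegalimit}
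Let $k=0$ or $-1$, and let $a$ be nondecreasing. If $\widehat M$ extends through an ideal point, then $\Omega$ has a finite positive limit as $t\to t_-$.
\end{lemma}

\begin{proof}
Regard $\Omega$ as a function of $\eta$. Let $Q_1$ be the product of the $\varepsilon$-balls about $v_0$ and $\theta_0$. For small $u$, the matrix $\Omega^{-2}\gamma$ lies between $e^{-C_1\varepsilon}A_0$ and $e^{C_1\varepsilon}A_0$ on $Q_1$, where the positive definite matrix $A_0$ and the constant $C_1$ do not depend on $\varepsilon$. On $\{u\}\times Q_1$, the time $\eta$ ranges over an interval $J_u$ of length $\varepsilon$, whose midpoint tends continuously to $-\infty$ as $u\to0$. Theorem \ref{squeeze} gives
\begin{equation}\label{windows}
\inf_{J_u}\Omega\le e^{(C_1+1)\varepsilon}\sup_{J_{u'}}\Omega
\end{equation}
for all small $u,u'$. It also shows that the infima are bounded above and that the suprema are bounded away from zero.

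Since $a$ is nondecreasing, so is $e^\eta\Omega$ for $\eta\le-1$. Thus $\Omega$ is at most $e^\varepsilon\inf_{J_u}\Omega$ at the left endpoint of $J_u$, and at least $e^{-\varepsilon}\sup_{J_{u'}}\Omega$ at the right endpoint of $J_{u'}$. Every sufficiently negative $\eta$ is an endpoint of each kind. So $\limsup\Omega$ is finite, $\liminf\Omega$ is positive, and their ratio is at most $e^{(C_1+3)\varepsilon}$. Now let $\varepsilon\to0$.
\end{proof}

A spacetime is \emph{future one-connected} if any two future directed timelike curves with the same endpoints are homotopic through such curves, with the endpoints fixed. This property is conformally invariant, and $\widehat M$ has it for each $k$ \cite[Proposition 3.1]{S23}. The next lemma adapts an argument from \cite{S23}.

\begin{lemma}\label{vertex}
In a boundary chart of a future one-connected spacetime, there is a vertical line whose chronological future is not the whole spacetime.
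\end{lemma}

\begin{proof}
Let $q\ne q'$ be points of the graph in $K(r_0/10)$. Suppose that the future of the vertical line above $q$ is the whole spacetime. Let $p'$ lie slightly above $q'$. Every point $p$ above $q$ and sufficiently close to it is joined to $p'$ by a future directed timelike curve in the spacetime. Continue this curve by the straight segment from $p'$ to $s_0$. The result is homotopic through timelike curves to the straight segment from $p$ to $s_0$, so it lies in $B_+$ by Lemma \ref{confine}. Letting $p\to q$ and then $p'\to q'$, we obtain
\begin{equation*}
0<|\bx(q')-\bx(q)|\le2\big(x^0(q')-x^0(q)\big).
\end{equation*}
This cannot also hold with $q$ and $q'$ interchanged.
\end{proof}

Call an ideal point of $\widehat M$ \emph{wandering} if it has a neighborhood $W=(0,u_0)\times Q_0$ such that $\varphi(W)\cap W=\emptyset$ for all $\varphi\in\Pi\setminus\{1\}$.

\begin{lemma}\label{group}
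For $k=0$, wandering ideal points exist if and only if $\Pi$ is trivial or infinite cyclic. For $k=-1$, they exist if and only if the limit set of $\Pi$ is not all of $S^{n-1}$.
\end{lemma}

\begin{proof}
In both cases $\Pi$ is torsion free. Each $\varphi\in\Pi$ preserves $\eta$ and extends continuously to ideal points. A Euclidean motion $y\mapsto Ry+L$ acts on them by $(v,\omega)\mapsto(v+L\cdot R\omega,\,R\omega)$. In the ball model, a hyperbolic isometry acts by $(v,\omega)\mapsto(v-\log|\varphi'(\omega)|,\,\varphi(\omega))$.

Let $k=0$. By Bieberbach's theorem \cite[Section 5.4]{Rat}, there is a $\Pi$-invariant affine subspace, of some dimension $d$, on which a finite index subgroup $\mathbb Z^d$ acts as a lattice of translations. Changing the spatial origin only relabels the ideal points, so we place the origin on this subspace. If $d=0$, then $\Pi$ is trivial.

If $d=1$, then $\Pi$ is infinite cyclic, with generator $\varphi(y)=Ry+L$, where $RL=L\ne0$. When $y\cdot L\ge|y||L|/2>0$ and $j\ge1$, we have $|\varphi^jy|=|y+jL|\ge|y|+|L|/2$. So $\varphi^j$ increases $v$ by at least $|L|/2$, and $(0,L/|L|)$ is wandering.

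If $d\ge2$, fix $\omega$. Elements of $\mathbb Z^d$ satisfy $RL=L$, and $\varphi\mapsto(L\cdot\omega,R)$ is a homomorphism from $\mathbb Z^d$ into $\R\times O(n)$. It sends the $j^d$ elements of $\{1,\dots,j\}^d$ into $[-Cj,Cj]\times O(n)$. By the pigeonhole principle, nontrivial elements have images arbitrarily close to $(0,I)$. They move $(v,\omega)$ arbitrarily little, so this point is not wandering.

Let $k=-1$. A point $\omega$ outside the limit set has finite, and hence trivial, stabilizer. It therefore has a neighborhood in the closed ball that is disjoint from all its nontrivial translates. Thus $(v,\omega)$ is wandering.

If the limit set is the whole sphere, every open subset of the sphere contains both fixed points of some loxodromic $\varphi\in\Pi$ \cite{Green}. Let $\omega_-$ be the repelling fixed point and $\omega_+$ the attracting one. The derivative $|(\varphi^j)'|$ exceeds $1$ at $\omega_-$, and tends to zero uniformly away from $\omega_-$. So there are points $\omega_j\to\omega_-$ with $|(\varphi^j)'(\omega_j)|=1$. Then $|(\varphi^{-j})'|=1$ at $\varphi^j(\omega_j)$, which forces $\varphi^j(\omega_j)\to\omega_+$. Since $\varphi^j$ sends $(v,\omega_j)$ to $(v,\varphi^j(\omega_j))$, no ideal point is wandering.
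\end{proof}

\begin{theorem}\label{main}
Let $M$ be a Robertson-Walker spacetime \eqref{rw} of dimension at least three, with nondecreasing scale factor and no particle horizon. Then $M$ is past extendible if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $k=0$, the group $\pi_1(\Sigma)$ is trivial or infinite cyclic, and
\begin{equation*}
\lim_{t\to t_-}a(t)\int_t^{t_1}\frac{ds}{a(s)}\quad\text{exists in }(0,\infty).
\end{equation*}
\item[(b)] $k=-1$, the limit set of $\pi_1(\Sigma)$ is not all of $S^{n-1}$, and
\begin{equation*}
\lim_{t\to t_-}a(t)\exp\int_t^{t_1}\frac{ds}{a(s)}\quad\text{exists in }(0,\infty).
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (a) or (b) holds. By Lemma \ref{group}, some neighborhood $W=(0,u_0)\times Q_0$ of an ideal point embeds in $M$. Give $\Omega$ its limiting value for $u\le0$. Then \eqref{flat} or \eqref{hyp} defines a continuous Lorentzian metric on $(-u_0,u_0)\times Q_0$, after shrinking $W$ if necessary. Attach this set to $M$ along $W$. The result is Hausdorff, since $\eta\to-\infty$ as $u\to0^+$. The curve $(u,v)=(s,v_0+s)$ with fixed angles is an entering curve.

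Conversely, suppose that $M$ is past extendible. It is globally hyperbolic, so there is a boundary chart $B$. The set $B_+$ is contractible, and so lifts to $\widehat M$. Attach $B$ to $\widehat M$ along this lift. A sequence in $B_+$ tending to the graph has no limit in $M$, so its lift has none in $\widehat M$. We therefore obtain a Hausdorff extension of $\widehat M$, with boundary chart $B$.

By Lemma \ref{vertex}, there is a vertical line $\Gamma$ whose future is not all of $\widehat M$. Toward the past along $\Gamma$, the function $v$ decreases and $\eta\to-\infty$. A point $(\eta,\chi,\omega)$ lies in the chronological past of $(\eta',\chi',\omega')$ whenever $\eta+\chi<\eta'-\chi'$. Hence $v$ must be bounded below on $\Gamma$. This is impossible when $k=1$, since $\chi\le\pi$.

For $k=0$ or $-1$, it follows that $u\to0$ and that $v$ converges. By \eqref{flat} or \eqref{hyp}, the angular part of $\Gamma$ has finite length near its initial point. So $\Gamma$ tends to an ideal point $z_0$, through which $\widehat M$ extends. Lemma \ref{Omegalimit} gives the limit of $\Omega$. By the continuity in Theorem \ref{continuity}, a neighborhood $W$ of $z_0$ in $\widehat M$ lies in $B$, and hence in the lift of $B_+$. The covering map is injective on that lift, so $z_0$ is wandering. Lemma \ref{group} completes the proof.
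\end{proof}

\begin{corollary}\label{finite}
Under the hypotheses of Theorem \ref{main}, $M$ is not past extendible if $\Sigma$ has finite volume, or if $k=0$ and $t_-$ is finite.
\end{corollary}

\begin{proof}
The groups in (a) and (b) have quotients of infinite volume. If $k=0$ and $t_-=0$, then $a(t)\to0$. For $t<t_2<t_1$, monotonicity gives
\begin{equation*}
\Omega(t)\le t_2+a(t)\int_{t_2}^{t_1}\frac{ds}{a(s)}.
\end{equation*}
Since $t_2>0$ is arbitrary, $\Omega\to0$.
\end{proof}

\begin{example}
No flat model with $a(t)=t^\alpha$, $\alpha\ge1$, is past extendible. For hyperbolic space and $a(t)=ct$, the function $\Omega$ is a multiple of $t^{1-1/c}$, so only the Milne universe, $c=1$, is past extendible. The hyperbolic model with $a=\exp(\eta+\frac12\sin\eta)$ is expanding, and its $\Omega$ stays between two positive constants. It is nevertheless not past extendible.
\end{example}

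The criterion can be read off from the Fermi chart. In Fermi polar coordinates $(\tau,\rho)$, the sphere at cosmological time $t_0$ has area radius $a(t_0)S_k(\chi_{t_0}(\tau))$, where $S_0(\chi)=\chi$, $S_{-1}(\chi)=\sinh\chi$, and
\begin{equation*}
\chi_{t_0}(\tau)=\int_{t_0}^\tau\frac{a(\tau)\,dt}{a(t)\sqrt{a^2(\tau)-a^2(t)}};
\end{equation*}
see \cite{klein}. The edge of the chart is reached as $t_0\to0$.

\begin{corollary}\label{fermi}
Let $\Sigma$ be simply connected, with $k=0$ or $-1$. Let $a$ be smooth for $t>0$, with $\dot a>0$, $a(0^+)=0$ and no particle horizon, and fix $\tau>0$. Then $M$ is past extendible if and only if the area radius has a finite nonzero limit at the edge of the Fermi spaceslice at time $\tau$.
\end{corollary}

\begin{proof}
The difference $\chi_{t_0}(\tau)-\int_{t_0}^\tau dt/a(t)$ converges as $t_0\to0$, since its integrand is $O(a(t))$ near $t=0$. So $v$ converges and $u\to0$ along the spaceslice. By \eqref{flat} and \eqref{hyp}, the ratio of the area radius to $\Omega$ has a finite positive limit. Now apply Theorem \ref{main}.
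\end{proof}

\begin{remark}
In the proof of Theorem \ref{main}, monotonicity of $a$ enters only after \eqref{windows}. For an arbitrary smooth scale factor without particle horizon, the argument still excludes extensions when $\Omega\to0$ or $\Omega\to\infty$. The second case recovers the theorems of \cite{S23,Ling} for $k=-1$ and $k=0$.
\end{remark}

\section{Inhomogeneous Universes}

The early part of a simply connected model with $k=0$ or $-1$ and no particle horizon is conformal to the interior of a light cone. The first theorem of this section allows any smooth conformal geometry in its place.

\begin{theorem}\label{cone}
Let $V$ be a geodesically convex, globally hyperbolic neighborhood of a point $o$ in a smooth spacetime with metric $\hat g$. Let $M=I^+(o,V)$ and $g=\Omega^2\hat g$, where $\Omega$ is any smooth positive function on $M$. Suppose that $\Omega$ tends to $0$ at every point of the future light cone of $o$ in $V$ other than $o$, or that it tends to $\infty$ at every such point. Then $(M,g)$ is not past extendible.
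\end{theorem}

\begin{proof}
The spacetime $M$ is causally convex in $V$, and so is globally hyperbolic. It is future one-connected: a timelike curve is deformed to a $\hat g$-geodesic by replacing longer and longer initial segments with the timelike geodesics joining their endpoints.

Suppose that there is a boundary chart, and take a vertical line $\Gamma$ as in Lemma \ref{vertex}. Since causal diamonds in $V$ are compact, $\Gamma$ has a past endpoint in $V$, which lies on the light cone. This endpoint is not $o$, for then the future of $\Gamma$ would be $M$. By Example \ref{conformal}, it is an ideal point of a tame patch. Near it, $\gamma=\Omega^2\hat\gamma$ with $\hat\gamma$ smooth and positive definite up to $u=0$. This contradicts Corollary \ref{collapse}.
\end{proof}

For closed universes there need not be a null boundary patch. The next theorem instead displaces curves in conformal time and compares volumes.

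\begin{theorem}\label{closed}
Let $\Sigma$ be any closed connected manifold of dimension $n\ge2$, and let
\begin{equation*}
g=\Omega^2(-d\eta^2+h_\eta)\quad\text{on}\quad M=(-\infty,\eta_1)\times\Sigma,
\end{equation*}
where $\Omega$ is a smooth positive function on $M$ and $h_\eta$ is a smooth family of Riemannian metrics. Suppose that
\begin{equation*}
-m(\eta)h_\eta\le\partial_\eta h_\eta\le m(\eta)h_\eta
\end{equation*}
for a continuous nondecreasing function $m\ge0$ that is integrable at $-\infty$. If $\max_\Sigma\Omega\to0$ as $\eta\to-\infty$, then $M$ is not past extendible.
\end{theorem}

\begin{proof}
The level sets $\Sigma_\eta$ are Cauchy surfaces. Suppose that there is a boundary chart, and put $K=B_+\cap K(r_0/5)$, a closed subset of $M$. On $K$ we have $\eta\le\eta(s_0)$. In this range the metrics $h_\eta$ are uniformly equivalent to a fixed metric $h$.

Choose $\beta>0$ with $\eta(s_0)+\beta<\eta_1$. For $\eta\le\eta(s_0)$, define
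\begin{equation*}
\psi(\eta)=\exp\int_{-\infty}^\eta m(s+\beta)\,ds,\qquad\Phi_\lambda(\eta,y)=(\eta+\lambda\psi(\eta),\,y).
\end{equation*}
Fix $\lambda_0>0$ so small that $\lambda_0\psi\le\beta$, $\lambda_0\psi'\le1$, and $\Phi_\lambda(s_0)\in K(2r_0)$ for $0\le\lambda\le\lambda_0$. For these $\lambda$,
\begin{equation*}
h_{\eta+\lambda\psi}\le e^{\lambda\psi'}h_\eta\le(1+\lambda\psi')^2h_\eta,
\end{equation*}
so $\Phi_\lambda$ takes timelike curves to timelike curves.

Given $p\in K$, follow the line of constant $y$ from $p$ to $\Phi_\lambda(p)$, and then follow the image under $\Phi_\lambda$ of the straight segment from $p$ to $s_0$. By Lemma \ref{confine}, these curves lie in $B_+$. Since $\psi\ge1$, the line of constant $y$ through $p$ stays in $B_+$ for a conformal time $\lambda_0$, during which $x^0$ increases by at most $3r_0$. Consequently, for every $y\in\Sigma$ and every closed interval $J$ of length $\lambda_0$,
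\begin{equation}\label{crossing}
\int_{\{\eta\in J\,:\,(\eta,y)\in K\}}\partial_\eta x^0\,d\eta\le3r_0.
\end{equation}

For $Z$ tangent to $\Sigma_\eta$, \eqref{close} gives $|\bZ|^2\le3\big((Z^0)^2+\Omega^2h_\eta(Z,Z)\big)$. The Jacobian of $\bx:\Sigma_\eta\cap B_+\to\R^n$ with respect to $h_\eta$ is therefore at most
\begin{equation*}
3^{n/2}\,\Omega^{n-1}\big(\Omega^2+|d_\Sigma x^0|_{h_\eta}^2\big)^{1/2}.
\end{equation*}
Since $dx^0$ is positive on future directed null vectors, $|d_\Sigma x^0|_{h_\eta}\le\partial_\eta x^0$. Also, \eqref{close} applied to $\partial_\eta$ gives $\Omega\le2\,\partial_\eta x^0$. So the Jacobian is at most $C\,\Omega^{n-1}\partial_\eta x^0$.

Let $\mathcal B\subset\R^n$ be a closed ball about $0$, of radius at most $r_0/5$, on which $|f|<r_0/10$. The points $(r_0/5,\bx)$ with $\bx\in\mathcal B$ form a compact subset of $M$, and $\eta\to-\infty$ down each vertical line. Hence, for all sufficiently negative $\eta$, the projection of $\Sigma_\eta\cap K$ contains $\mathcal B$, and
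\begin{equation*}
\operatorname{vol}(\mathcal B)\le C\int_{\Sigma_\eta\cap K}\Omega^{n-1}\,\partial_\eta x^0\,d\mathrm{vol}_h.
\end{equation*}
Integrating over $\eta\in J$ and using \eqref{crossing},
\begin{equation*}
\lambda_0\operatorname{vol}(\mathcal B)\le3Cr_0\operatorname{vol}(\Sigma,h)\,\sup_{J\times\Sigma}\Omega^{n-1}.
\end{equation*}
The right side tends to zero as $J$ recedes to $-\infty$, which is a contradiction.
\end{proof}

\begin{remark}
Theorem \ref{closed} applies to $-dt^2+a^2(t)h$ for every closed Riemannian manifold $(\Sigma,h)$ of dimension at least two, provided that $a\to0$ and there is no particle horizon. The case of the round sphere is due to Sbierski \cite{S23}. The condition on $h_\eta$ cannot be omitted. The metric $-dt^2+t^2dy_1^2+dy_2^2+dy_3^2$ on $(0,\infty)\times T^3$ has $\Omega=t=e^\eta\to0$, and it extends smoothly across a Cauchy horizon.
\end{remark}

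\section{Conclusions}

An expanding Robertson-Walker universe without particle horizons has a continuous extension to the past only when its beginning is asymptotically that of the Milne universe or of flat de Sitter space, and its topology leaves part of the null boundary intact. Theorem \ref{main} gives the exact conditions. In the simply connected case with a big bang at finite time, Corollary \ref{fermi} shows that the angular coefficient of the Fermi metric decides the question. Where that coefficient degenerates, no other choice of coordinates or of differentiable structure at the boundary can help.

The reason is not homogeneity. At any tame null boundary, a continuous extension measures the screen metric to arbitrary accuracy, and Theorems \ref{squeeze} and \ref{criterion} turn this into a criterion. Collapse, unbounded stretching, and bounded oscillation of the cross sections are all obstructions.

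Some questions are not answered here. We have not classified scale factors that fail to be monotone, for which rapid oscillation of $\Omega$ is not excluded by \eqref{windows}. We have not treated Robertson-Walker universes with particle horizons. Finally, if the shape operators in Theorem \ref{criterion} do not converge, we do not know whether $\mathcal E$ can contain boundary points of $\mathcal C$.

\end{document}
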